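# Dulmage-Mendelsohn percolation at low dilution: Finite regions and an essential singularity in two dimensions, broken sublattice symmetry in three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monomers of a maximum matching of a site-diluted bipartite lattice are confined to the $\mathcal R$-type regions of its Dulmage-Mendelsohn decomposition. Simulations by Bhola, Biswas, Islam and Damle indicated that in two dimensions these regions are finite, with a size that diverges as $n_{\rm vac}^{-\nu}$, $\nu=5.1(9)$, when the vacancy density $n_{\rm vac}$ vanishes. They also indicated that one region takes over a weakly diluted cubic lattice. We prove the qualitative statements and disprove the power law. On the square and honeycomb lattices, all $\mathcal R$-type regions are finite at every nonzero dilution. On the square lattice, their typical size is at least $\exp(c\,n_{\rm vac}^{-2/3})$, so no finite $\nu$ exists. The sample size $L_*$ up to which a single region dominates obeys matching bounds, $\ln L_*\asymp n_{\rm vac}^{-2/3}$. On hypercubic lattices in $d\ge3$, we prove spontaneous breaking of sublattice symmetry at low dilution. All results hold for independent vacancies, with or without exact compensation between the sublattices.

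## I. Introduction

Vacancies in a bipartite lattice upset the local balance between its sublattices $A$ and $B$. A densest packing of dimers then leaves some sites uncovered. These monomers can move only within certain connected regions, called $\mathcal R_A$-type or $\mathcal R_B$-type according to the sublattice that carries the monomers. The regions are determined by the structure theory of Dulmage and Mendelsohn [2,3], and they also support the topologically-protected zero modes of a particle hopping on the lattice [1].

Bhola, Biswas, Islam and Damle [1] studied their geometry numerically. In two dimensions they saw no percolation, and described the low-dilution data by a critical point at $n_{\rm vac}=0$ with exponent $\nu=5.1(9)$. They noted that a very small nonzero threshold could not be excluded. On the cubic lattice they found percolation below $n_{\rm vac}\approx0.6$, and a single dominant region of spontaneously chosen type below $n_{\rm vac}\approx0.35$. Later simulations treated nonbipartite lattices [4]. To our knowledge, none of these findings has been proved.

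Here we analyze the low-dilution limit rigorously. We exclude a hidden threshold in two dimensions and establish the symmetry-broken phase in three. We also find that the two-dimensional length scale grows faster than any power of $1/n_{\rm vac}$.

The reason is that the decomposition describes the ground states of a random-field problem. By König's theorem, maximum matchings are dual to densest packings of hard-core particles on sites. The pure lattice has two such packings, one on each sublattice, and each vacancy favours one of them. The $\mathcal R$-type regions are the domains on which all densest packings agree. The Imry-Ma argument [5,6] therefore applies, as it does to diluted antiferromagnets in a field [7].

The closest rigorous work is that of Ayuso Ventura, Chiarini, Helmuth and Powell [8]. They proved that the hard-core gas on the diluted square lattice has a unique Gibbs state at every finite activity, and raised the questions of quantitative bounds and of higher dimensions. For the Ising model in a Gaussian random field of strength $\epsilon$, Ding and Wirth [9] found the two-dimensional length scale $\exp[\Theta(\epsilon^{-4/3})]$. Ding and Zhuang [10] gave a Peierls argument for order in $d\ge3$, which Chen *et al.* [11] extended to a general class of disordered models. Results on matchings with continuous random weights [12] concern a unique optimal matching, and do not address the degenerate problem considered here.

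We borrow the multiscale construction of Ref. [9], and the idea of Ref. [10] of transforming the disorder together with the configuration. Statements about $\mathcal R$-type regions need more than these methods provide. The regions must be shown to be connected in the diluted lattice, or finite. The disorder is discrete, so the two domain types can tie exactly, which would produce a large perfectly matched region instead. Finally, compensation removes the global imbalance that would otherwise break such ties.

## II. Technical overview: Ensembles, strategy, and theorems

Write $p=n_{\rm vac}$ and $q=p(1-p)$. We consider the lattices $\mathbb Z^d$, $d\ge2$, and the honeycomb lattice, together with their tori of even side $L$ and $N$ sites. Under $\mathbb P$, sites are vacant independently with probability $p$. The compensated ensemble $\mathbb P^{\rm c}$ on a torus is $\mathbb P$ conditioned on equal numbers of vacancies on $A$ and $B$. Brackets $\langle\cdot\rangle$ denote an average in *either* ensemble. Positive constants $c,C$ depend only on the lattice and may change from line to line.

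A surviving site is *e-type* if some maximum matching leaves it uncovered, *o-type* if it neighbours an e-type site, and *u-type* otherwise. The $\mathcal R$-type regions are the connected components formed by the e-type and o-type sites, using only links that join the two types. Let $M_A$ be the total mass (number of sites) of the $\mathcal R_A$-type regions and $m^A_{\max}$ the mass of the largest one. Define $M_B$ and $m^B_{\max}$ likewise, and put $m_{\max}=\max(m^A_{\max},m^B_{\max})$.

**Theorem 1.** *Consider the square or honeycomb lattice with any $0<p<1$.*

*(a) On the infinite lattice, almost surely, the type of each site is fixed by the vacancies within a finite distance of it, whatever lies beyond, and all $\mathcal R$-type regions are finite. On the torus, $\langle m_{\max}\rangle/N\to0$ as $L\to\infty$.*

*(b) On the torus,*
$$\langle|M_A-M_B|\rangle\le CN\,(q^{2/3}\ln L)^{-1/2}.$$

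**Theorem 2.** *For each $d\ge2$ there are $p_0,c_0>0$ with the following property. Let $p<p_0$ and $L\ge p^{-4}$. If $d=2$, assume also $L\le\exp(c_0p^{-2/3})$. Then on the hypercubic torus*
$$\langle|m^A_{\max}-m^B_{\max}|\rangle\ge(1-\sqrt p)\,N .$$

Up to normalization, this is the symmetry-breaking order parameter of Ref. [1]. For $d\ge3$ the bound persists as $L\to\infty$.

Let $g(x,y)$ be the probability that $x$ and $y$ lie in the same $\mathcal R$-type region. As in Ref. [1], set $\chi=N^{-1}\sum_{x,y} g$ and $2\xi^2=\sum_{x,y} g\,|x-y|^2/\sum_{x,y} g$.

**Theorem 3.** *On the infinite square lattice with $p$ small, a given site lies in an $\mathcal R$-type region of diameter greater than $\exp(cp^{-2/3})$ with probability at least $1-Cp^{1/12}$. In both ensembles, $\liminf_{L\to\infty}\chi$ and $\liminf_{L\to\infty}\xi$ are at least $\exp(cp^{-2/3})$.*

Define the *breakup length* $L_*$ as the largest $L$ for which $\langle m_{\max}\rangle\ge3N/4$. Since $m_{\max}\le(N+|M_A-M_B|)/2$, Theorems 1(b) and 2 give, on the square lattice at small $p$,
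$$\exp(c\,p^{-2/3})\le L_*\le\exp(C\,p^{-2/3}).\tag{1}$$
Theorem 3 rules out $\xi\sim p^{-\nu}$ for every finite $\nu$. Theorem 2 also rules out the finite-size scaling form of Ref. [1] directly. For any $\nu>4$, the ratio $\langle m_{\max}\rangle/N$ tends to $1$ as $p\to0$ at *every* fixed value of $pL^{1/\nu}$.

Section III sets up the ground-state description. Section IV proves Theorem 1, and Sec. V proves Theorems 2 and 3. Sections VI and VII discuss the results and their limits. The Appendix contains a geometric estimate used in Sec. V.

## III. The Dulmage-Mendelsohn decomposition as a ground-state problem

### A. Optimal sets

This subsection recasts classical material [2,3]. A *sample* $G$ is a finite set of surviving sites. Let $\alpha(G)$ be the largest size of an independent subset of $G$, that is, one with no two sites adjacent. König's theorem says that a maximum matching has $|G|-\alpha(G)$ dimers. Hence, for $v\in G$,
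$$v\text{ is e-type}\iff\alpha(G\setminus v)=\alpha(G)-1\iff v\text{ lies in every maximum independent set}.\tag{2}$$
Write $E_A(G)$ and $E_B(G)$ for the e-type sites on the two sublattices.

Call a set $S$ of lattice sites, vacant or not, *closed* if it contains all lattice neighbours of its $A$ sites. Define
$$H_G(S)=|S\cap G\cap A|-|S\cap G\cap B|.$$
For closed $S$, the set $I(S)=G\cap[(S\cap A)\cup(B\setminus S)]$ is independent and has $|G\cap B|+H_G(S)$ elements. Every maximum independent set $I$ arises in this way, with $S$ consisting of $I\cap A$ and its neighbours. Call a closed set *optimal* if it maximizes $H_G$.

Since $H_G(S\cup S')+H_G(S\cap S')=H_G(S)+H_G(S')$, unions and intersections of optimal sets are optimal. By Eq. (2), the smallest optimal set $S_A(G)$ consists of $E_A(G)$ and its lattice neighbours. Symmetrically, the complement $S_B(G)$ of the largest optimal set consists of $E_B(G)$ and its lattice neighbours. Thus the $\mathcal R_A$-type regions are the components of $G\cap S_A$, and the $\mathcal R_B$-type regions are those of $G\cap S_B$.

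To *raise* a site $v$ means to vacate it if $v\in B$, or to restore it if $v\in A$.

**Lemma 1.** *Let $G'\ne G$ be obtained from $G$ by raising $v$.*

*(a) $S_A(G)\subset S_A(G')$ and $S_B(G)\supset S_B(G')$.*

*(b) If $v\notin S_B(G)$, the optimal sets of $G'$ are exactly the optimal sets of $G$ that contain $v$.*

*Proof.* We have $H_{G'}(S)=H_G(S)+\mathbf 1_{v\in S}$, which gives (b). Let $S$ and $S'$ be optimal for $G$ and $G'$. Then $H_G(S\cap S')+H_{G'}(S\cup S')\ge H_G(S)+H_{G'}(S')$. So $S\cap S'$ is optimal for $G$ and $S\cup S'$ is optimal for $G'$, which gives (a). ∎

### B. Extreme boundary conditions

A *boundary site* of a finite set $W$ is a site of $W$ with a lattice neighbour outside $W$. Let $G_W^+$ be $G\cap W$ with its boundary $B$ sites removed. Let $G_W^-$ be $G\cap W$ with its boundary $A$ sites removed.

Let $G'$ be any sample such that $G'\cap W$ equals $G\cap W$, possibly with some boundary sites removed. Raising sites turns $G'$ into $G_W^+$ plus isolated $A$ sites outside $W$. Lemma 1(a) and its mirror image therefore give
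$$\begin{aligned}E_A(G_W^-)&\subset E_A(G')\cap W\subset E_A(G_W^+),\\ E_B(G_W^+)&\subset E_B(G')\cap W\subset E_B(G_W^-).\end{aligned}\tag{3}$$

Let $D(W)$ be the set of sites that are e-type in exactly one of $G_W^+$ and $G_W^-$. For any other site of $W$, nothing outside $W$ can affect whether it is e-type. Taking $G'=G_{W'}^\pm$ in Eq. (3) shows that
$$D(W')\cap W\subset D(W)\qquad\text{for }W\subset W'.\tag{4}$$

### C. Compensated dilution

Let $\mathcal J$ be the set of $A$ sites all of whose neighbours are vacant. These sites play no part in any matching, so they can absorb the compensation constraint.

**Lemma 2.** *Assume $qN\ge2$.*

*(a) If an event $\mathcal E$ does not depend on some fixed set of at least half of the $A$ sites, then $\mathbb P^{\rm c}(\mathcal E)\le C\,\mathbb P(\mathcal E)$.*

*(b) On a hypercubic torus, if $\mathcal E$ is unaffected by vacating or restoring sites of $\mathcal J$, then*
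$$\mathbb P^{\rm c}(\mathcal E)\le Cp^{-d}\,\mathbb P(\mathcal E)+C/(p^{2d}N).$$

*Proof.* By standard binomial estimates, compensation has probability at least $c(qN)^{-1/2}$. Given the states of all sites except $k$ sites of $A$, it has probability at most $C(qk)^{-1/2}$. Taking $k\ge N/4$ gives (a).

The set $\mathcal J$ depends only on the $B$ sites. Its size has mean $p^{2d}N/2$ and variance at most $Cp^{2d}N$. By Chebyshev's inequality and (a), $|\mathcal J|<p^{2d}N/4$ has $\mathbb P^{\rm c}$-probability at most $C/(p^{2d}N)$. Otherwise, condition on all sites outside $\mathcal J$ and take $k=|\mathcal J|$. ∎

## IV. Random geometry in two dimensions: Absence of percolation

In this section the lattice is square or honeycomb, with links of unit length.

### A. Decay of boundary influence

Let $\Lambda_\ell(v)$ be the set of sites within distance $\ell$ of $v$, and put
$$\delta(\ell)=\mathbb P\big(v\in D(\Lambda_\ell(v))\ \big|\ v\text{ survives}\big).$$
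By symmetry this does not depend on $v$.

**Proposition 1.** *For $\ell\ge2$, $\ \delta(\ell)\le C\,(q^{2/3}\ln\ell)^{-1/2}$.*

The proof adapts the triangle construction of Ding and Wirth [9] to vacancies. We cut from a square those triangles that have an excess of $B$ vacancies. Each cut lowers an energy difference that is bounded by the perimeter.

*Proof.* We may assume that $q^{2/3}\ln\ell$ is large. Write $\delta=\delta(\ell)$.

*Step 1: The energy difference.* Let $\Gamma(W)=\alpha(G_W^+)-\alpha(G_W^-)$. For deterministic $W$, let $\tilde\Gamma(W)=\Gamma(W)-\mathbb E\,\Gamma(W)$. In every sample, $|\tilde\Gamma(W)|$ is at most twice the number of boundary sites of $W$.

By Eqs. (2) and (3), vacating a surviving $B$ site $b\in W$ increases $\Gamma(W)$ by $\mathbf 1_{b\in D(W)}$. By Eq. (4), it follows that $\Gamma(W)-\Gamma(W\setminus T)$ is a nonincreasing function of the set of $B$ vacancies in $W\setminus T$.

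*Step 2: The construction.* Let $R=4^k$ be the largest power of four with $2R\le\ell$. Put $J=\lfloor k/2\rfloor$ and $s=J^{-1/2}$. The current domain $W$ consists of the sites $(x,y)$ with $0\le x<R$ and $f(x)\le y<R$. Initially $f=0$.

For $j=0,\dots,J-1$ in turn, divide $[0,R)$ into half-open intervals of length $r=4^{-j}R\ge\sqrt R$, and treat them one at a time. Let $t(x)$ be $s$ times the distance from $x$ to the complement of the current interval. Define a triangle and its *tip* by
$$T=\{f\le y<f+t\},\qquad T^*=\{f+sr/4\le y<f+t\}.$$
Let $X$ be the number of $B$ vacancies in $T^*$. If $X$ exceeds its mean, *accept*: replace $f$ by $f+t$, which removes $T$ from $W$. Otherwise leave $f$ unchanged.

The construction has three geometric properties.

- Later steps over the same interval raise $f$ by less than $(s/2)(r/4+r/16+\cdots)=sr/6$. So each triangle is disjoint from all earlier tips. Likewise $f<R$ throughout.
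- The derivatives $t'$ are multiples of distinct Haar functions, and so are orthogonal. Hence $\int f'^2\le Js^2R=R$. The perimeter stays below $5R$, and $|\tilde\Gamma(W)|\le CR$ throughout.
- The function $f$ is linear on the current interval, with slope at most $\sqrt J$ in size. So $T^*$ is a triangle of area $sr^2/16$ and perimeter at most $Cr\sqrt J$. Since $r\gg J$, it contains at least $csr^2$ sites of $B$. Thus $X$ has variance $\sigma^2\ge cqsr^2\ge1$.

*Step 3: The gain from one triangle.* Condition on all earlier decisions. This fixes $W$, $T$ and $T^*$. Within $W$, it only conditions each rejected tip to have at most its mean number of $B$ vacancies. These tips lie in $W\setminus T$. By the Harris inequality [13], the conditioning makes their sets of $B$ vacancies stochastically smaller. By Step 1, dropping the conditioning can only lower the expectation of
$$\big[\tilde\Gamma(W)-\tilde\Gamma(W\setminus T)\big]\,\mathbf 1_{\rm accept}.$$
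Without the conditioning, $\tilde\Gamma(W\setminus T)$ is centred and independent of $X$. So the expected decrease of $\tilde\Gamma$ in this step is at least ${\rm Cov}(\Gamma(W),\mathbf 1_{Z>0})$, where $Z=X-\mathbb EX$ and the covariance is taken under $\mathbb P$.

Let $\phi(i)=\mathbb E[\Gamma(W)\mid X=i]$, interpolated linearly, and let $\psi=\phi(X)-\phi(\mathbb EX)$. By Step 1 the slope of $\phi$ lies in $[0,1]$, so $\psi Z\ge0$ and $|\psi|\le|Z|$. Since $W\subset\Lambda_\ell(b)$ for each $b\in W$, Eq. (4) gives
$$\mathbb E[\psi Z]={\rm Cov}(\Gamma(W),X)=q\sum_{b\in T^*\cap B}\mathbb P\big(b\in D(W)\mid b\text{ survives}\big)\ge\delta\sigma^2 .$$
By Hölder's inequality, $\mathbb E[\psi Z]\le\mathbb E\big[|\psi|^{2/3}|Z|^{4/3}\big]\le(\mathbb E|\psi|)^{2/3}(\mathbb EZ^4)^{1/3}$. A binomial variable with $\sigma\ge1$ has $\mathbb EZ^4\le4\sigma^4$. Hence $\mathbb E|\psi|\ge\delta^{3/2}\sigma/2$.

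The same argument with $\psi=Z$ gives $\mathbb E|Z|\ge\sigma/2$. Since $Z$ is centred, the Cauchy-Schwarz inequality shows that $a=\mathbb P(Z>0)$ lies in $[1/16,15/16]$. Therefore
$${\rm Cov}(\Gamma(W),\mathbf 1_{Z>0})=\mathbb E[\psi\,(\mathbf 1_{Z>0}-a)]\ge\tfrac1{16}\mathbb E|\psi|\ge c\,\delta^{3/2}\sqrt{qs}\;r .$$

*Step 4: Summation.* There are $R/r$ triangles at each of the $J$ scales. The total decrease of $\tilde\Gamma$ is at most $CR$. Hence $\delta^{3/2}q^{1/2}J^{3/4}\le C$. Since $J\ge c\ln\ell$, the proposition follows. ∎

### B. Balance between the two kinds of region

We now prove Theorem 1(b). We may assume that $q^{2/3}\ln L$ is large. Take $\ell=L^{1/4}$. Call $v$ *locally even* if it is e-type in both $G^+_{\Lambda_\ell(v)}$ and $G^-_{\Lambda_\ell(v)}$. Let $\tilde M_A$ count the locally even $A$ sites together with their surviving neighbours, and define $\tilde M_B$ likewise. By Eq. (3) and Lemma 2(a),
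$$\langle|M_A-\tilde M_A|+|M_B-\tilde M_B|\rangle\le C\delta(\ell)N.$$

Under $\mathbb P$, the difference $\tilde M_A-\tilde M_B$ has mean zero by symmetry. It is a sum of bounded terms of range $\ell+1$, so its variance is at most $C\ell^2N$. Compensation has probability at least $c/L$. In both ensembles, therefore,
$$\langle|\tilde M_A-\tilde M_B|\rangle\le(C\ell^2NL)^{1/2}\le CNL^{-1/4}.$$
Proposition 1 completes the proof. ∎

### C. Finiteness of all $\mathcal R$-type regions

We turn to Theorem 1(a). On the infinite lattice, Proposition 1 and Eq. (4) show that almost surely each $v$ lies outside $D(\Lambda_\ell(v))$ for all large $\ell$. By Eq. (3), the type of every site is then fixed by a finite neighbourhood. Each $\mathcal R$-type region lies within a cluster of one of the increasing unions
$$\mathcal S_A=\bigcup_WS_A(G_W^-),\qquad\mathcal S_B=\bigcup_WS_B(G_W^+).$$
These are disjoint, because $S_A(G_W^-)\subset S_A(G_W^+)$. Raising a site enlarges $\mathcal S_A$ and shrinks $\mathcal S_B$. We show that neither has an infinite cluster.

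*Raising a site $v$ adds only finitely many sites to $\mathcal S_A$.* The set $S_W=S_A(G_W^-)$ is the smallest maximizer of $H_G$ among closed subsets of $W$. Raising $v$ adds $\mathbf 1_{v\in S}$ to the integer-valued function $H_G$. If no maximizer for any $W$ contains $v$, each $S_W$ remains a maximizer, and $\mathcal S_A$ does not grow.

Otherwise, let $S_0\ni v$ be a maximizer for some $W_0$. For $W\supset W_0$,
$$H_G(S_W\cup S_0)=H_G(S_W)+H_G(S_0)-H_G(S_W\cap S_0)\ge H_G(S_W).$$
So $S_W\cup S_0$ is a maximizer after the move, and $\mathcal S_A$ gains only sites of $S_0$.

*There is at most one infinite cluster of $\mathcal S_A$.* By ergodicity, the number of infinite clusters is almost surely constant. Raising all sites in and next to a box places the box inside $\mathcal S_A$ and adds only finitely many sites. The law of the raised sample is absolutely continuous with respect to $\mathbb P$.

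If there were exactly two infinite clusters, raising a large box would merge them with positive probability, a contradiction. If there were three or more, it would produce a cluster that splits into at least three infinite pieces when a finite set is removed. The counting argument of Burton and Keane [14] shows that this has probability zero in any translation-invariant site percolation on these lattices.

*There is no infinite cluster.* We use Zhang's argument [15]. Suppose $\mathcal S_A$ has an infinite cluster. By symmetry so does $\mathcal S_B$, and both are unique. Take a large square centred on a site or, on the honeycomb lattice, a large hexagonal patch centred on a face. The sublattice-preserving mirror lines cut its boundary cycle into eight or six equivalent arcs.

With probability close to one, an infinite path in $\mathcal S_A$ starts on the cycle and stays outside it. The corresponding events for the separate arcs are increasing under raising and have equal probabilities. By the Harris inequality, each has probability close to one. The same holds for $\mathcal S_B$. So with positive probability, four consecutive arcs emit infinite paths in $\mathcal S_A,\mathcal S_B,\mathcal S_A,\mathcal S_B$. By uniqueness, the first and third are joined within $\mathcal S_A$, and the second and fourth within $\mathcal S_B$. This is impossible for disjoint sets in a planar graph.

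*Passage to the torus.* Let $\mathcal E$ depend on the vacancies and types in a fixed finite set. By Eq. (3), it agrees with an event that depends only on vacancies within distance $\ell+1$ of that set, except on an equally local event of probability $O(\delta(\ell))$. Using Lemma 2(a) and letting $\ell\to\infty$, we obtain
$$\lim_{L\to\infty}\mathbb P(\mathcal E)=\mathbb P_\infty(\mathcal E),\qquad\limsup_{L\to\infty}\mathbb P^{\rm c}(\mathcal E)\le C\,\mathbb P_\infty(\mathcal E),\tag{5}$$
where $\mathbb P_\infty$ refers to the infinite lattice. Now $m_{\max}$ is at most $Cr^2$ plus the number of sites in regions of diameter greater than $r$. Letting $L\to\infty$ and then $r\to\infty$ gives $\langle m_{\max}\rangle/N\to0$. ∎

## V. Random geometry at low dilution: Dominance of a single region

In this section the lattice is the hypercubic torus $\mathbb T$, and $p$ is small.

### A. Contours

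Let $\partial V$ be the set of lattice links with exactly one end in $V$. Call $V$ *simple* if $0<|V|\le N/2$ and both $V$ and $\mathbb T\setminus V$ are connected in the undiluted torus. A simple set $V$ is a *contour* of $G$ if:

1. the ends of $\partial V$ inside $V$ all lie on one sublattice; and
2. some maximum independent set of $G$ avoids both ends of every link of $\partial V$ whose two ends survive.

Links with a vacant end are exempt from the second condition. This lets contours detect connectivity in the diluted lattice.

**Lemma 3.** *Let $S$ be an optimal set.*

*(a) The set $K$ of surviving sites that lie in no contour is contained in a single component of $G\cap S$ or of $G\setminus S$.*

*(b) Let $d=2$ and $1\le\ell\le L/10$. Any component of $G\cap S$ or $G\setminus S$ of diameter at most $\ell$ lies in a contour $V$ with $|\partial V|\le C\ell^2$.*

*Proof.* Let $\mathcal C$ be a component of $G\cap S$; the other case follows by exchanging $A$ and $B$. Let $\bar{\mathcal C}$ be $\mathcal C$ together with the vacancies adjacent to its $A$ sites. This set is connected and closed, so each link of $\partial\bar{\mathcal C}$ joins a $B$ site $b$ inside it to an $A$ site $a$ outside it. If both survive, then $b\in S$ and $a\notin S$, so neither lies in $I(S)$.

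For each component $U$ of $\mathbb T\setminus\bar{\mathcal C}$, both $U$ and $\mathbb T\setminus U$ are connected, and $\partial U\subset\partial\bar{\mathcal C}$. Hence $U$ or $\mathbb T\setminus U$ is a contour.

If $\mathcal C$ meets $K$, then no $\mathbb T\setminus U$ is a contour. So every $U$ is one, and $K\subset\bar{\mathcal C}\cap G=\mathcal C$. This proves (a). For (b), enclose $\bar{\mathcal C}$ in a box of side at most $5\ell$. Take $V=\mathbb T\setminus U$, where $U$ contains the exterior of the box. ∎

### B. Contours are rare

**Proposition 2.** *There is $c_1>0$ such that the following holds for small $p$. Let $n\ge1$, with $n\le\exp(c_1p^{-2/3})$ if $d=2$. For every site $x$,*
$$\mathbb P\big(x\text{ lies in a contour with }|\partial V|=n\big)\le C\exp\big[-c\min\{n,\ n^{(d-2)/(d-1)}/p\}\big].$$

We need two tools, stated in terms of Talagrand's functionals $\gamma_1$ and $\gamma_2$ of a metric space [16]. The first is the following chaining bound [17, Theorem 3.5]. Let $(\Delta_t)$ be a process on a finite set with metrics $d_1,d_2$, and let $\Delta_{t_0}=0$. Suppose that for all $t,t'$ and $u>0$,
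$$\mathbb P\big(|\Delta_t-\Delta_{t'}|>\sqrt u\,d_2(t,t')+u\,d_1(t,t')\big)\le2e^{-u}.\tag{6}$$
Then for $u\ge1$, with probability at least $1-e^{-u}$,
$$\max_t|\Delta_t|\le C\big[\gamma_2(d_2)+\gamma_1(d_1)+\sqrt u\,{\rm diam}(d_2)+u\,{\rm diam}(d_1)\big].\tag{7}$$
On a set of $m\ge2$ points, $\gamma_1(d_1)\le C\,{\rm diam}(d_1)\ln m$.

The second tool is geometric. Let $\mathcal V$ consist of the empty set and all simple $V\ni x$ with $|\partial V|=n$. Give it the metric $\rho(V,V')=|V\triangle V'|^{1/2}$. The Appendix shows that
$$|V|\le Cn^{d/(d-1)},\qquad|\mathcal V|\le e^{Cn},\qquad\gamma_2(\rho)\le\begin{cases}Cn(\ln n)^{3/4},&d=2,\\ Cn,&d\ge3.\end{cases}\tag{8}$$

*Proof of Proposition 2.* We combine Dobrushin's shift for the hard-core gas [18] with the strategy of Ref. [10].

*Step 1: Shifting the vacancies.* Fix a unit lattice vector $e$ and an independent auxiliary sample with law $\mathbb P$. For any $V$, let $V_0=\{v\in V:v-e\notin V\}$. Define a sample $G^V$ as follows. Sites outside $V$ keep their states. Each $v\in V\setminus V_0$ takes the state of $v-e$ in $G$. Each $v\in V_0$ takes its state in the auxiliary sample. Then $G^V$ has law $\mathbb P$. Put
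$$\Delta_V=\mathbb E_{\rm aux}\,\alpha(G^V)-\alpha(G).$$

Suppose $V$ is a contour with $|\partial V|=n$, say with inner ends on $B$. Counting links gives $2d\,|V\cap B|=2d\,|V\cap A|+n$. Since $V_0=(V\cap B)\setminus((V\cap A)+e)$, we have $|V_0|=n/(2d)$.

Let $Y_V$ count the links of $\partial V$ that have a vacant end. Take the independent set in the definition of a contour, and delete from it all ends of $\partial V$. The remainder $I$ has at least $\alpha(G)-Y_V$ sites. The disjoint union
$$(I\setminus V)\ \cup\ ((I\cap V)+e)\ \cup\ (V_0\cap G^V)$$
is an independent subset of $G^V$. Indeed, the first part has no neighbour in $V$, and the other two lie in $V$. The set $V_0$ lies on one sublattice. Finally, if $w+e$ with $w\in I\cap V$ were adjacent to $v\in V_0$, then $w$ would be adjacent to $v-e\notin V$, and so would be an end of $\partial V$. Hence
$$\alpha(G^V)\ge\alpha(G)-Y_V+|V_0\cap G^V|.\tag{9}$$
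Averaging over the auxiliary sample gives $\Delta_V+Y_V\ge n/(4d)$. So $Y_V$ or $\Delta_V$ is at least $n/(8d)$.

The first alternative needs $n/(16d^2)$ vacancies among at most $2n$ sites. The probability that it holds for some $V\in\mathcal V$ is at most $e^{Cn}4^np^{n/(16d^2)}\le e^{-n}$.

*Step 2: Increments.* The samples $G^V$ and $G^{V'}$ agree outside the set $F=(V\triangle V')\cup((V\triangle V')+e)$. Given this common part, each of them has independent vacancies of density $p$ on $F$. So $\alpha(G^V)$ and $\alpha(G^{V'})$ have the same conditional mean $\bar\alpha$.

Changing one site changes $\alpha$ by at most one. Also, a Bernoulli variable $\zeta$ of mean $p$ satisfies $\mathbb Ee^{t(\zeta-p)}\le\exp(pt^2e^{|t|}/2)$. Fix $\kappa\ge1$. Revealing the sites of $F$ one at a time gives, for $|\lambda|\le\kappa$,
$$\mathbb Ee^{2\lambda[\alpha(G^V)-\bar\alpha]}\le\exp(2pe^{2\kappa}\lambda^2|F|),$$
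and likewise for $V'$. The Cauchy-Schwarz and Jensen inequalities yield
$$\mathbb Ee^{\lambda(\Delta_V-\Delta_{V'})}\le\exp\big[4pe^{2\kappa}\lambda^2\rho(V,V')^2\big].$$
By Chernoff's bound, Eq. (6) holds with $d_2=4e^\kappa\sqrt p\,\rho$ and $d_1=(2/\kappa)\mathbf 1_{V\ne V'}$.

*Step 3: Chaining.* Since $\Delta_\emptyset=0$, Eqs. (7) and (8) give, with probability at least $1-e^{-u}$,
$$\max_{V\in\mathcal V}\Delta_V\le C\,\frac{n+u}{\kappa}+Ce^\kappa\sqrt{p\,u\,n^{d/(d-1)}}+Ce^\kappa\sqrt p\;\gamma_2(\rho).$$
Take $u=\theta\min\{n,n^{(d-2)/(d-1)}/p\}$ with $\theta\le1$. If $u<1$, there is nothing to prove. Choose $\kappa$ large, then $\theta$ small, and then $c_1$ and $p$ small. These choices make the three terms, in order, at most $n/(32d)$. For the last term in $d=2$, we use $\sqrt p\,(\ln n)^{3/4}\le c_1^{3/4}$. So the second alternative has probability at most $e^{-u}$. ∎

Put $n_1=\ln^2(1/p)$. The sum of the bound in Proposition 2 over all permitted $n\ge n_1$ is at most $p^{d+1}$ for small $p$.

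For shorter contours, note that every contour has a vacancy in it or adjacent to it. Otherwise Eq. (9), with all of $V_0$ surviving, would give $\alpha(G)>\alpha(G)$. So a contour containing $x$ with $n<n_1$ forces a vacancy within distance $Cn_1^2$ of $x$. This has probability at most $Cpn_1^{2d}$. Altogether,
$$\mathbb P(x\text{ is vacant or lies in a contour})\le p^{2/3},\tag{10}$$
where for $d=2$ only contours with $|\partial V|\le\exp(c_1p^{-2/3})$ are counted.

For $L\ge p^{-4}$, Eq. (10) also holds under $\mathbb P^{\rm c}$. Apply Lemma 2(a) to each single-site vacancy event. For the contours with $n\ge n_1$, apply Lemma 2(b). It applies because a site of $\mathcal J$ is never an end of a surviving link, and the resulting bound is $Cp$.

### C. Sublattice symmetry breaking

By Lemma 3(a), each optimal set contains all of $K$ or none of it. We must exclude the possibility that both cases occur. Call $G$ *tied* if there is a set $K'$ of more than $3N/8$ surviving $B$ sites such that every optimal set contains all or none of $K'$, and both cases occur.

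**Lemma 4.** *For $L\ge p^{-4}$, a tie has probability at most $Cp$ in both ensembles.*

*Proof.* Fix the $A$ vacancies. Starting with no $B$ vacancies, vacate the $N/2$ sites of $B$ in uniformly random order, producing samples $G_0,G_1,\dots$. If $G_k$ is tied, the next site lies in $K'$ with conditional probability at least $3/4$. In that case, Lemma 1 gives $K'\subset S_A(G_j)$ for all $j>k$. No later sample can then be tied, since that would need more than $3N/8$ sites of $B$ outside $S_A(G_j)$.

The expected number of tied $G_k$ is therefore at most $4/3$. Under $\mathbb P$, each value of the number of $B$ vacancies has probability at most $C(pN)^{-1/2}$. Hence $\mathbb P(\text{tie})\le C(pN)^{-1/2}$.

Being tied depends only on which $B$ sites belong to the various maximum independent sets. It is thus unaffected by the sites of $\mathcal J$. Lemma 2(b) and $N\ge p^{-4d}$ finish the proof. ∎

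*Proof of Theorem 2.* For $d=2$ take $c_0=c_1/3$. Then $|\partial V|\le2L^2\le\exp(c_1p^{-2/3})$, so Eq. (10) counts all contours in every dimension. It gives $\langle N-|K|\rangle\le p^{2/3}N$. By Markov's inequality and Lemma 4, with probability at least $1-8p^{2/3}-Cp$, the sample is not tied and $|K|>7N/8$.

On this event $|K\cap B|>3N/8$, so either all optimal sets contain $K$ or all avoid it. Apply Lemma 3(a) to $S_A$ in the first case, and to the complement of $S_B$ in the second. It shows that $K$ lies in a single $\mathcal R$-type region. Hence $|m^A_{\max}-m^B_{\max}|\ge N-2(N-|K|)$ on this event. The average is at least $(1-10p^{2/3}-Cp)N$, which exceeds $(1-\sqrt p)N$ for small $p$. ∎

### D. Diverging length scales on the square lattice

We now prove Theorem 3. Let $\ell=\exp(c_1p^{-2/3}/3)$, and work under $\mathbb P$ on a torus with any $L\ge10\ell$. Call a surviving site *enclosed* if, for some optimal $S$, its component in $G\cap S$ or $G\setminus S$ has diameter at most $\ell$. By Lemma 3(b) and Eq. (10), a given site is vacant or enclosed with probability at most $p^{2/3}$.

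Every other site is u-type or lies in an $\mathcal R$-type region of diameter greater than $\ell$. It remains to bound the probability $m_{\mathcal P}$ that a site is u-type. We show that vacating one u-type site usually destroys almost all u-type sites near it.

Let $r=\lfloor p^{-3/4}\rfloor$, and let $Q\subset Q'$ be concentric boxes of sides $2r$ and $6r$. Choose independent uniform sites $b_0,\dots,b_{k-1}$ in $Q\cap B$. Put $G_j=G\setminus\{b_0,\dots,b_{j-1}\}$.

The law of $G_1$ has density $X/\mathbb EX$ with respect to $\mathbb P$, where $X$ counts the $B$ vacancies in $Q$. Its total-variation distance from $\mathbb P$ is thus at most $(\mathbb EX)^{-1/2}\le Cp^{1/4}$. By iteration, the law of each pair $(G_j,b_j)$ is within $Ckp^{1/4}$ of that of $(G,b_0)$. Let $U_j$ be the event that $b_j$ is a u-type site of $G_j$. Then $\mathbb P(U_j)\ge m_{\mathcal P}-Ckp^{1/4}$.

Suppose $U_i$ and $U_j$ occur with $i<j$, and $b_i$ is not enclosed in $G_i$. By Lemma 1(b), $S_A(G_{i+1})$ is an optimal set of $G_i$ that contains $b_i$. Since $\ell\gg r$, it contains a path from $Q$ to the outside of $Q'$. By Lemma 1(a), so does $S_A(G_j)$. Thus the pair $(G_j,b_j)$ has the following property:

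$(*)$ The set $S_A$ contains a path from $Q$ to the outside of $Q'$, but does not contain the marked site.

We bound the probability of $(*)$ for $(G,b_0)$. Let $n_Q$ count the links of $\partial S_A$ within $Q'$. A closed set has $|\partial S|=4|S\cap B|-4|S\cap A|$. Since $H_G(S_A)\ge H_G(\emptyset)=0$, it follows that $|\partial S_A|$ is at most four times the number of $B$ vacancies. Invariance under sublattice-preserving translations then gives $\mathbb En_Q\le Cpr^2$.

The path in $(*)$ meets at least $2r$ rows or at least $2r$ columns of $Q'$. Suppose that the row and the column through $b_0$ contain no link of $\partial S_A$ within $Q'$. Then both avoid $S_A$ there, and so each row and column met by the path contains such a link. Hence $n_Q\ge2r$. Given $G$, the supposition fails with probability at most $n_Q/(2r)$. So $(*)$ has probability at most $\mathbb En_Q/r\le Cp^{1/4}$.

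It follows that $\mathbb P(U_i\cap U_j)\le Ckp^{1/4}$ for $i<j$. Therefore
$$1\ge\sum_j\mathbb P(U_j)-\sum_{i<j}\mathbb P(U_i\cap U_j)\ge k\,m_{\mathcal P}-Ck^3p^{1/4}.$$
Taking $k=\lfloor p^{-1/12}\rfloor$ gives $m_{\mathcal P}\le Cp^{1/12}$.

Thus a site fails to lie in an $\mathcal R$-type region of diameter greater than $\ell$ with probability at most $Cp^{1/12}$. By Eq. (5), this also holds on the infinite lattice and on large compensated tori. Hence $\chi\ge\ell/2$ for large $L$. Finally, $0\le g\le1$ and $\sum_yg(x,y)=\chi$, so at least half of this sum comes from $|x-y|\ge c\sqrt\chi$. This gives $\xi^2\ge c\chi$. ∎

## VI. Discussion

### A. Heuristic reinterpretation of the fitted exponent

The following remark is not used in any proof. If $L_*=\exp(ap^{-2/3})$ held exactly, a power-law fit over a narrow range of dilutions would return
$$\nu_{\rm eff}=\frac{d\ln L_*}{d\ln(1/p)}=\tfrac23\ln L_* .$$
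For lengths between $10^3$ and $10^4$, this lies between $4.6$ and $6.2$. The value $5.1(9)$ is thus of the size expected from Eq. (1) at the scales simulated in Ref. [1]. On this reading, the fitted exponent should drift upward as samples grow.

### B. Implications for monomers and zero modes

Reference [1] showed that monomer correlations do not extend beyond one $\mathcal R$-type region. It also showed that the topologically-protected zero modes have a basis in which each mode lives in one region. Theorem 1 therefore establishes their strict localization on the square and honeycomb lattices at every nonzero dilution.

Theorem 3 confirms the observation of Ref. [1] that $\mathcal R$-type regions fill almost all of the square lattice as $p\to0$, although there are none at $p=0$. In $d\ge3$, Theorem 2 shows that one region covers almost all of a typical weakly diluted sample. By symmetry, it is equally likely to be of either type.

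## VII. Outlook

Several questions remain open.

First, the bounds in Eq. (1) match for $L_*$, but for $\xi$ we have only a lower bound. Theorem 1 does not show that the region sizes have finite moments. We expect $\ln\xi\asymp p^{-2/3}$ as well.

Second, the shift in Sec. V needs a translation that exchanges the sublattices. The honeycomb lattice has none, so only Theorem 1 is proved there.

Third, we have not treated vacancies with short-range exclusion. The two-dimensional data displayed in Ref. [1] use that ensemble, although the same universal behaviour is reported there for the compensated independent ensemble studied here.

Finally, our arguments in three dimensions require small $p$. They do not locate the two transitions of the cubic lattice or determine the exponents at the upper one.

## Appendix: Geometry of simple sets

We prove Eq. (8). We use the standard isoperimetric inequality for a box $Q$ of bounded aspect ratio: it contains at least $c\min(|Q\cap V|,|Q\setminus V|)^{(d-1)/d}$ links of $\partial V$. Taking $Q$ to be the whole torus gives $|V|\le Cn^{d/(d-1)}$. In particular, $x$ is within distance $Cn$ of $\partial V$.

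*Counting.* Call two links adjacent if they share a plaquette. Each component of $\partial V$ meets every plaquette in an even number of links. Since $V$ is simple, no proper nonempty subset of $\partial V$ is the boundary of a set of sites. So if $\partial V$ has several components, each meets some cycle an odd number of times.

Cycles are generated, modulo two, by plaquettes and straight loops around the torus. Each such component therefore meets some straight loop an odd number of times, and hence meets all $L^{d-1}$ parallel loops. There are then at most $n/L^{d-1}$ components, and they can be joined by paths of total length at most $dn$.

In every case, some walk of length at most $Cn$ starts at $x$ and traverses all of $\partial V$. The walk, with those links marked, determines $V$. Hence $|\mathcal V|\le e^{Cn}$.

*The case $d\ge3$.* We use the coarse-graining of Chalker and of Fisher, Fröhlich and Spencer [19]. For $\ell=1,2,4,\dots$, partition each coordinate circle into intervals with lengths in $[\ell,2\ell)$. This partitions the torus into boxes. Let $V_\ell$ be the union of the boxes that are more than half filled by $V$. Isoperimetry in each box gives $|V\triangle V_\ell|\le C\ell n$.

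Call two adjacent boxes a *mixed pair* if exactly one lies in $V_\ell$. Their union contains at least $c\ell^{d-1}$ links of $\partial V$. So there are $k\le Cn/\ell^{d-1}$ mixed pairs, and they determine $V_\ell$ up to complementation.

Choose a point of the walk in each mixed pair, and list these points in the order visited. Their successive displacements consist of $dk$ integers whose absolute values sum to at most $Cn$. The number of possible lists of pairs is thus at most $\exp[Ck\ln(2+n/k)]$. So the number of possible sets $V_\ell$ is at most $\exp[Cn\ell^{1-d}\ln(2\ell)]$. Once $\ell^{d-1}>Cn$, or only one box is left, we have $V_\ell=\emptyset$. Dudley's entropy bound [16] now gives
$$\gamma_2(\rho)\le C\sum_{\ell=1,2,4,\dots}\sqrt{\ell n}\,\sqrt{n\ell^{1-d}\ln(2\ell)}\le Cn .$$

*The case $d=2$.* Let $h_v$ be independent standard Gaussian variables, and write $h(U)=\sum_{v\in U}h_v$. For nonempty subsets $U$ of a planar box of side $m\ge3$,
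$$\mathbb E\max_U\frac{|h(U)|}{|\partial U|}\le C(\ln m)^{3/4}.\tag{11}$$
This estimate goes back to Leighton and Shor [20] and Talagrand [16]. It is given for connected $U$ in Ref. [9, Sec. 2.4], and the general case follows by summing over components.

If $n\ge L$, cut the torus open into a box of side $L\le n$. Each $V\in\mathcal V$ then has planar boundary at most $n+4L\le5n$.

If $n<L$, then $V$ contains no full row. Otherwise each of the at least $L/2$ columns not contained in $V$ would carry two links of $\partial V$. Likewise $V$ contains no full column. So $V$ meets at most $n/2$ rows and $n/2$ columns. Being connected, it lies in a planar box of side $n$ around $x$.

In both cases, Eq. (11) gives $\mathbb E\max_{V\in\mathcal V}h(V)\le Cn(\ln n)^{3/4}$. Since $\mathbb E[h(V)-h(V')]^2=\rho(V,V')^2$, the majorizing measure theorem [16] gives $\gamma_2(\rho)\le C\,\mathbb E\max_Vh(V)$. This proves Eq. (8). ∎

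## References

[1] R. Bhola, S. Biswas, M. M. Islam and K. Damle, Phys. Rev. X **12**, 021058 (2022); arXiv:2007.04974.

[2] A. L. Dulmage and N. S. Mendelsohn, Can. J. Math. **10**, 517 (1958).

[3] L. Lovász and M. D. Plummer, *Matching Theory* (North-Holland, 1986).

[4] R. Bhola and K. Damle, *Chaotic percolation in the random geometry of maximum-density dimer packings*, arXiv:2311.05634.

[5] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[6] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[7] S. Fishman and A. Aharony, J. Phys. C **12**, L729 (1979).

[8] I. Ayuso Ventura, L. Chiarini, T. Helmuth and E. Powell, *Imry-Ma phenomenon for the hard-core model on $\mathbb Z^2$*, arXiv:2601.05798.

[9] J. Ding and M. Wirth, *Correlation length of the two-dimensional random field Ising model via greedy lattice animal*, Duke Math. J. **172** (2023); arXiv:2011.08768.

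[10] J. Ding and Z. Zhuang, *Long range order for random field Ising and Potts models*, Commun. Pure Appl. Math. **77**, 37 (2024).

[11] Y. Chen *et al.*, *The stability of long-range order in disordered systems: A generalized Ding-Zhuang argument*, arXiv preprint (2025).

[12] K. Krishnan and G. Ray, Int. Math. Res. Not. **2025**, rnaf169; M. Kang and M. Liu, *Disordered monomer-dimer ground states on bipartite graphs*, arXiv:2612.23299.

[13] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[14] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

[15] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Sec. 11.3.

[16] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes* (Springer, 2014).

[17] S. Dirksen, *Tail bounds via generic chaining*, Electron. J. Probab. **20**, no. 53 (2015).

[18] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968); see also D. Galvin and J. Kahn, Combin. Probab. Comput. **13**, 137 (2004).

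[19] J. T. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[20] T. Leighton and P. Shor, Combinatorica **9**, 161 (1989).
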